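# Sharp dimension-free estimates for volumes of level sets of analytic functions

Claude

*Autonomous unpublished manuscript*

## §1. The results

Throughout, $B_c(z,r)\subset\mathbb C^n$ and $B(x,r)\subset\mathbb R^n$ are open Euclidean balls, and a convex body is a non-empty bounded open convex subset of $\mathbb R^n$. For a convex body $V$, put
$$\operatorname{Vol}_V(E)=\frac{\operatorname{Vol}(V\cap E)}{\operatorname{Vol}(V)},\qquad M_V(F)=\sup\Big\{t:\operatorname{Vol}_V\{|F|\ge t\}\ge \frac1e\Big\}.$$
The letter $C$ stands for positive absolute constants, which may change from line to line.

**Theorem 1.** *Let $F$ be a non-constant analytic function in $B_c(0,1)\subset\mathbb C^n$ with $|F|\le1$ and $F(0)\ne0$. Let $0<r<1$ and*
$$\sigma=\frac{\log|F(0)|}{\log r}.$$
*Then, for every real ball $B\subset B(0,r)$ and every $\lambda\ge1$,*
$$\operatorname{Vol}_B\{|F|\le (C\lambda)^{-\sigma}M_B(F)\}\le\frac1\lambda,\tag{1.1}$$
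$$\operatorname{Vol}_B\{|F|\ge (C\lambda)^{\sigma/2}M_B(F)\}\le e^{-\lambda}.\tag{1.2}$$

For $p\ge2$ and $0<\kappa\le1$, call $V$ *$(p,\kappa)$-convex* if $\operatorname{dist}(\frac{x+y}2,\partial V)\ge\kappa|x-y|^p$ for all $x,y\in V$.

**Theorem 2.** *Let $F,r,\sigma$ be as above, let $V\subset B(0,r)$ be $(p,\kappa)$-convex, and put $K=C\kappa^{-2/p}(1-r)^{-2}$. Then, for every $\lambda\ge1$,*
$$\operatorname{Vol}_V\{|F|\le (K\lambda)^{-p\sigma}M_V(F)\}\le\frac1\lambda,\qquad \operatorname{Vol}_V\{|F|\ge (K\lambda)^{p\sigma}M_V(F)\}\le e^{-\lambda}.$$

All four exponents are exact: for no $r$ can any of them be multiplied by a factor smaller than $1$ (see §6). We do not compute $C$, and we do not claim that the dependence of $K$ on $r$ is optimal.

The closest earlier result is due to F. Nazarov, M. Sodin and A. Volberg [NSV1]. For $r=1-\varepsilon$ with $\varepsilon\le\frac14$, they proved (1.1) and (1.2) with $C=8$ and with both exponents equal to $48\varepsilon^{-3}\log\frac1{|F(0)|}$. We know of no later improvement. Here $\sigma\le\varepsilon^{-1}\log\frac1{|F(0)|}$. In fact, $\sigma$ is exactly Jensen's bound for the number of zeroes of $F$ in $B_c(0,r)$ on a complex line through the origin.

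It is noted in [NSV1] that balls can be replaced by bodies with curvature bounded below, but not by thin rectangles, and it is suggested that the curvature condition can be weakened. Theorem 2 confirms this. The last example in §6 shows that a modulus of convexity of power type is the right condition.

Dimension-free estimates for polynomials were obtained by J. Bourgain [B], S. Bobkov [Bo], A. Carbery and J. Wright [CW], and in [NSV2]; see also M. Fradelizi [F]. The estimates of A. Brudnyi [Br] for analytic functions hold in all convex bodies, but their exponent, the Chebyshev degree, is not controlled by $|F(0)|$.

As in [NSV1] and [NSV2], we combine needles with a one-dimensional Remez inequality. We do not use the change of variable of [NSV1]. We use instead the facts that typical needles are short, and that a function which is not too small on a short needle has small degree there.

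From now on,
$$u=\sigma^{-1}\log|F|,\qquad m=\sigma^{-1}\log M_V(F).$$
Thus $u\le0$, $u(0)=\log r$, $m\le0$, and $\operatorname{Vol}_V\{u>m\}\le\frac1e\le\operatorname{Vol}_V\{u\ge m\}$. The proofs rest on five lemmas, which are proved in §§2–5.

### A. A Remez inequality with the exact exponent

Put $C_0=5e^3$. The length of a linear set $E$ is denoted by $|E|$.

**Lemma A.** *Let $v\le0$ be subharmonic in the unit disk, with $v(0)>-\infty$. Let $0<s<1$ and $d=v(0)/\log s$. If $I$ is a segment in $\{|\zeta|\le s\}$ and $E\subset I$ has positive length, then*
$$\sup_Iv\le\sup_Ev+d\log\frac{C_0|I|}{|E|},\tag{1.3}$$
$$v(0)\le\sup_Ev+d\Big[3+\log\Big(1+\frac{2s(1-s^2)}{|E|}\Big)\Big].\tag{1.4}$$

Suppose that $v\le0$ is subharmonic in $\{|\zeta|<1/s\}$ and $v(0)\ge-\Lambda$, where $\Lambda>0$. After rescaling, (1.3) gives
$$|\{t\in[-1,1]:v(t)\le v(0)-T\}|\le2C_0\,s^{T/\Lambda},\qquad T>0.\tag{1.5}$$
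For $s\ge1$ this bound is trivial. For $x\in B(0,1)$ and $w\in\mathbb R^n$, put
$$\|w\|_x=\frac{|w|}{\sqrt{1-|x|^2}}+\frac{2|\langle x,w\rangle|}{1-|x|^2}.$$
If $\zeta\in\mathbb C$ and $|\zeta|\,\|w\|_x<1$, then $|x+\zeta w|<1$. So (1.5) applies to $v(\zeta)=u(x+\zeta w)$ whenever $s\ge\|w\|_x$.

### B. Log-concave needles

**Lemma B.** *Let $H$ and $A$ be disjoint open subsets of a convex body $W$, with $\operatorname{Vol}_W(H)>\frac1{100}$ and $\operatorname{Vol}_W(A)>\alpha>0$. Then there are $x\in H$ and $w\ne0$ such that*
$$|\{t\in[-14,14]:x+tw\in H\}|\ge\frac1{200},\qquad\int_{\{t:\,x+tw\in A\}}e^{-|t|}\,dt\ge e^{-8}\alpha.$$

### C. Gaussian needles

The next lemma is responsible for the factor $\frac12$ in (1.2). Let $\gamma$ be the standard Gaussian measure in $\mathbb R^N$.

**Lemma C.** *Let $\lambda\ge1$, and let $A,E$ be Borel sets with $\gamma(A)\ge\frac12$ and $\gamma(E)\ge e^{-\lambda}$. Then there are $g\in E$ and $w\in\mathbb R^N$ such that $|w|\le10\sqrt\lambda$ and*
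$$|\{t\in[0,1]:g+tw\in A\}|\ge\frac1{30\sqrt\lambda}.$$

### D. Sublevel sets in a convex body

Call $G\subset B(0,1)$ *$\ell$-thin* if
$$\|w\|_x\cdot|\{t\in\mathbb R:x+tw\in G\}|\le\ell\qquad\text{for all }x\in G,\ w\ne0.$$
For a convex body $V\subset B(0,r)$, let $V_h=\{x\in V:\operatorname{dist}(x,\partial V)\ge h\}$. Fix $h\in(0,r)$ by the condition $\operatorname{Vol}_V(V_h)=\frac1{10}$, and put
$$m_0=-5-\log\Big(1+\frac{1-r^2}h\Big).$$

**Lemma D.**

1. *For $T>0$, we have $\operatorname{Vol}_V\{u<m_0-T\}\le Ce^{-T}$. In particular, $m\ge m_0-C$.*
2. *Suppose that $V$ contains an open $\ell$-thin set $G$ with $\operatorname{Vol}_V(G)\ge0.8$. Let $p,D\ge1$ and $\Lambda\ge\max(1-m,-m_0/2)$ satisfy $\ell\le De^{-\Lambda/p}$. Then*
$$\operatorname{Vol}_V\{u<m-T\}\le CD^2e^{-T/p},\qquad T>0.$$

### E. The geometry of a ball

Let $V=B=B(x_0,\rho)\subset B(0,r)$. After a rotation, $x_0=(a,0,\dots,0)$ with $a\ge0$. Put
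$$\delta=1-a^2-\rho^2,\qquad\ell=\frac\rho{\sqrt n}\max\Big(\frac1{\sqrt\delta},\frac a\delta\Big),\qquad\tau=\min\Big(1,\frac{\sqrt\delta}\rho\Big).$$
Since $a+\rho\le r$, we have $2a\rho\le\delta$ and $1-r^2\le\delta$.

**Lemma E.** *There is an absolute constant $c_0\in(0,1)$ such that:*

1. *$m_0\ge2\log\min(\ell,1)-C$;*
2. *if $\ell\le c_0$, then $B$ contains an open $C\ell$-thin set $G$ with $\operatorname{Vol}_B(G)\ge0.8$;*
3. *$m\ge\log\min(\ell,1)-C$;*
4. *$u\le m+\log^+(\tau\sqrt n)+C$ in $\Omega=B_c(x_0,2\rho)\cap B_c(0,1)$.*

### Proof of Theorem 1

For (1.1), it suffices to show that $\operatorname{Vol}_B\{u<m-T\}\le Ce^{-T}$ for $T>0$. If $\ell>c_0$, then $m_0\ge-C\ge m-C$, and Lemma D(1) applies. If $\ell\le c_0$, then by Lemma E(1)–(3) we may use Lemma D(2) with $p=1$, $\Lambda=\log\frac1\ell+C$ and an absolute constant $D$.

To prove (1.2), let $T=\log(C_1\sqrt\lambda)$, where $C_1$ is a large absolute constant, and suppose that
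$$\operatorname{Vol}_B\{u\ge m+T\}\ge e^{-\lambda}.$$
Let $S$ be the upper bound in Lemma E(4). Then $T\le S-m$. So, by taking $C_1$ large, we ensure that $\tau\sqrt n>1$ and that $n$ exceeds any prescribed absolute constant.

Let $N=n+2$, let $P$ be the projection onto the first $n$ coordinates, and put
$$\Theta(\xi)=\frac{\xi}{(\xi_1^2+\dots+\xi_N^2)^{1/2}},\qquad\Psi(\xi)=x_0+\rho P\Theta(\xi).$$
The projection $P$ carries the uniform measure on $S^{n+1}$ to the uniform measure in the unit ball of $\mathbb R^n$. Hence $\Psi$ carries $\gamma$ to $\operatorname{Vol}_B$. Define subsets of $\mathbb R^N\setminus\{0\}$ by
$$E=\{u\circ\Psi\ge m+T\},\qquad A=\{g:u(\Psi(g))\le m,\ |g|\ge\tfrac12\sqrt n,\ g_1\le\tfrac14|g|\}.$$
Then $\gamma(E)\ge e^{-\lambda}$. Also $\gamma(A)\ge\frac12$, because the last two conditions fail with probability tending to $0$ as $n\to\infty$.

There is an absolute constant $c_1>0$ with the following property. If $g'\in A$, then $\Theta$ (with the principal branch of the root) is analytic in the complex ball $|\xi-g'|<c_1\tau\sqrt n$, and $|\Theta(\xi)-\Theta(g')|\le\tau/4$ there. In this ball $\operatorname{Re}\Theta_1\le\frac12$. Since $\sum\Theta_j^2=1$, we also have $|\Theta|^2=1+2|\operatorname{Im}\Theta|^2\le1+\tau^2/8$. Therefore $|\Psi-x_0|<2\rho$ and
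$$|\Psi|^2\le a^2+a\rho+\rho^2+\frac{\rho^2\tau^2}8\le1-\delta+\frac\delta2+\frac\delta8<1.$$
Thus $\Psi$ maps this ball into $\Omega$.

Take $g$ and $w$ from Lemma C, and put $s=20\sqrt\lambda/(c_1\tau\sqrt n)$. If $C_1$ is large, then
$$0\le S-u(\Psi(g))\le\log(\tau\sqrt n)+C-T<\log\frac1s.$$
In particular, $s<1$. Fix a point $g'=g+t_0w\in A$ with $0\le t_0\le1$. For $|\zeta|<1/s$ we have $|g+\zeta w-g'|<20\sqrt\lambda/s=c_1\tau\sqrt n$. So $v(\zeta)=u(\Psi(g+\zeta w))-S$ is subharmonic and non-positive in this disk.

Whenever $t\in[0,1]$ and $g+tw\in A$, we have $v(t)\le v(0)-T$. Now (1.5) with $\Lambda=\log\frac1s$ gives
$$\frac1{30\sqrt\lambda}\le2C_0e^{-T}=\frac{2C_0}{C_1\sqrt\lambda},$$
which is false for $C_1>60C_0$. This proves (1.2) with $C=C_1^2$. $\square$

### Proof of Theorem 2

Let $G=V\setminus V_h$. Since $V_h$ is convex, a line meets $G$ in at most two intervals. The midpoint of each interval lies in $G$, so its length is at most $(h/\kappa)^{1/p}$. Also $\|w\|_y\le3|w|/(1-r^2)$ for $y\in V$. Hence $G$ is $\ell$-thin with
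$$\ell=\frac{6(h/\kappa)^{1/p}}{1-r^2}.$$
By Lemma D(1), $\Lambda=\log\frac1h+C$ satisfies $\Lambda\ge\max(1-m,-m_0/2)$. Define $D$ by $\ell=De^{-\Lambda/p}$. Then $1\le D\le C\kappa^{-1/p}(1-r)^{-1}$, and Lemma D(2) gives the first estimate.

For the second, put $T=p\log(C_1D\lambda)$ with $C_1$ a large absolute constant. Suppose that $A=V\cap\{u>m+1+T\}$ has $\operatorname{Vol}_V(A)>e^{-\lambda}$. Apply Lemma B with $W=V$ and $H=G\cap\{u<m+1\}$. Its first conclusion gives $|w|\le400(h/\kappa)^{1/p}$. Its second gives a point $y=x+t_1w\in A$ with $|t_1|\le\lambda+9$.

Put $w'=24\lambda w$ and $s=4800\lambda\ell$. Then $\|w'\|_y\le s$. For $C_1>4800$,
$$0\le-u(y)\le\Lambda-T=p\log\frac1{C_1\lambda\ell}<p\log\frac1s.$$
The set of $t\in[-1,1]$ with $y+tw'\in H$ has length at least $1/(4800\lambda)$, and on it $u(y+tw')\le u(y)-T$. By (1.5), with $p\log\frac1s$ in place of $\Lambda$,
$$\frac1{4800\lambda}\le2C_0e^{-T/p}\le\frac{2C_0}{C_1\lambda}.$$
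This is false for large $C_1$. Hence $\operatorname{Vol}_V(A)\le e^{-\lambda}$, which gives the second estimate. $\square$

## §2. Proof of Lemma A

Put $L=\log\frac1s$ and $\varphi_\zeta(z)=\frac{z-\zeta}{1-\bar\zeta z}$. Define $\theta=\theta(\zeta)$ by $|\zeta|=s^\theta$. The Riesz representation reads
$$v=v_0+\int\log|\varphi_\zeta|\,d\nu(\zeta),$$
where $v_0\le0$ is harmonic and $\nu\ge0$. Evaluating at the origin, we get $d=|v_0(0)|/L+\int\theta\,d\nu$.

We treat two cases together: either $x\in I$ and $q=2|I|$, or $x=0$ and $q=s(1-s^2)$. Let $y\in I$. By Harnack's inequality,
$$v_0(x)-v_0(y)\le\frac{4s}{1-s^2}|v_0(0)|=\frac{2|v_0(0)|}{\sinh L}\le\frac{2|v_0(0)|}L.\tag{2.1}$$
Put $X=\log(1+q/|y-\zeta|)$. We claim that
$$\Delta:=\log\Big|\frac{\varphi_\zeta(x)}{\varphi_\zeta(y)}\Big|\le\theta\,(X+2).\tag{2.2}$$

Computing $\varphi_\zeta(x)-\varphi_\zeta(y)$, we find
$$\Big|\frac{\varphi_\zeta(x)}{\varphi_\zeta(y)}\Big|\le1+\frac{|x-y|(1-|\zeta|^2)}{|1-\bar\zeta x|\,|y-\zeta|}\le1+\frac{\max(1,\theta)\,q}{|y-\zeta|}.$$
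In the first case we used $1-|\zeta|^2\le2|1-\bar\zeta x|$, and in the second $1-s^{2\theta}\le\max(1,\theta)(1-s^2)$. By Bernoulli's inequality, $\Delta\le\max(1,\theta)X$. This proves (2.2) for $\theta\ge1$.

If $\theta<1$, then in the disk $|z|\le s$
$$\frac{|\zeta|-s}{1-s|\zeta|}\le|\varphi_\zeta(z)|\le\frac{|\zeta|+s}{1+s|\zeta|}.$$
By the concavity of $\tanh$,
$$\Delta\le\log\frac{\tanh\frac{(1+\theta)L}2}{\tanh\frac{(1-\theta)L}2}\le\log\frac{1+\theta}{1-\theta}\le\frac{2\theta}{1-\theta}.$$
Hence $\Delta=\theta\Delta+(1-\theta)\Delta\le\theta X+2\theta$, and (2.2) follows.

For every $\zeta$, the average of $X$ over $y\in E$ is at most
$$\frac2{|E|}\int_0^{|E|/2}\log\Big(1+\frac qt\Big)dt\le1+\log\Big(1+\frac{2q}{|E|}\Big).$$
Integrate (2.2) against $\nu$, add (2.1), and average over $y\in E$. This gives
$$v(x)\le\sup_Ev+d\Big[3+\log\Big(1+\frac{2q}{|E|}\Big)\Big].$$
The two choices of $x$ and $q$ yield (1.3) and (1.4). $\square$

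## §3. Proofs of Lemmas B and C

**Proof of Lemma B.** We use the localization lemma of L. Lovász and M. Simonovits ([LS], [KLS, Lemma 2.1]). It states that if $f_1,f_2$ are lower semicontinuous integrable functions on $\mathbb R^n$ with positive integrals, then there are points $y_0,y_1$ and an affine function $l\ge0$ on $[0,1]$ such that
$$\int_0^1f_i((1-t)y_0+ty_1)\,l(t)^{n-1}dt>0,\qquad i=1,2.$$

Take $f_1=1_H-\frac1{100}1_{\overline W}$ and $f_2=1_A-\alpha1_{\overline W}$. Restrict the weight $l^{n-1}$ to $\overline W$ and normalize it. We get a probability measure $\nu$ on a segment, with $\nu(H)>\frac1{100}$ and $\nu(A)>\alpha$. The segment is not a point, since $H\cap A=\varnothing$.

Choose an affine parameter on its line so that the log-concave density $\phi$ of $\nu$ satisfies $\max\phi=\phi(0)=1$. If $\phi(t)=e^{-\beta}$, log-concavity gives
$$1\ge|t|\int_0^1e^{-\beta y}dy\ge\frac{|t|}{1+\beta}.$$
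Hence $\phi(t)\le e^{1-|t|}$, and $\nu\{|t|>7\}\le2e^{-6}<\frac1{200}$. The parameters $t\in[-7,7]$ that correspond to points of $H$ therefore form a set of length at least $\frac1{200}$. Move the origin of the parameter to a point of this set. Then $\phi(t)\le e^{8-|t|}$, and both conclusions follow. $\square$

**Proof of Lemma C.** We use the formula of M. Boué and P. Dupuis ([BD], [L, Theorem 9]), also known as Borell's formula. Let $X$ be the value at time $1$ of a standard Brownian motion in $\mathbb R^N$. For a progressively measurable drift $\beta$, put $Y=\int_0^1\beta_t\,dt$ and $\mathcal E=\frac12\mathbb E\int_0^1|\beta_t|^2dt$. Then, for every bounded Borel function $f$,
$$\log\int e^fd\gamma=\sup_\beta\big[\mathbb Ef(X+Y)-\mathcal E\big].\tag{3.1}$$
We shall rescale a nearly optimal drift. Perturbations of the optimal drift were used by R. Eldan and J. Lee [EL] for a different problem.

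For $f=40\lambda1_E$, the left-hand side of (3.1) is at least $39\lambda$. So some drift satisfies $40\lambda\,\mathbb P(X+Y\in E)-\mathcal E\ge38\lambda$. It follows that $\mathcal E\le2\lambda$ and $\mathbb E|Y|^2\le4\lambda$, and that
$$\mathbb P(X+Y\notin E)\le0.05,\qquad\mathbb P(|Y|>10\sqrt\lambda)\le0.04.$$
Now use (3.1) with $f=1-1_A$ and the drift $s\beta$, where $0\le s\le s_0=1/(6\sqrt\lambda)$. We get
$$\mathbb P(X+sY\notin A)\le\log\frac{1+e}2+2\lambda s^2<0.68.$$
Thus, for each such $s$, the events $X+sY\in A$, $X+Y\in E$ and $|Y|\le10\sqrt\lambda$ occur together with probability greater than $\frac15$. By Fubini's theorem, there is an outcome for which they occur on a set of $s$ of length at least $s_0/5$. Take $g=X+Y$, $w=-Y$ and $t=1-s$. $\square$

## §4. Proof of Lemma D

**An enlargement of $V$.** Let $W=(V+B(0,h))\cap B(0,r)$. Since $\frac12(V_h+W)\subset V$, the Brunn–Minkowski inequality gives $\operatorname{Vol}(V_h)\operatorname{Vol}(W)\le\operatorname{Vol}(V)^2$. Thus $\operatorname{Vol}(W)\le10\operatorname{Vol}(V)$.

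Also $(1+h/r)V_h\subset V$. So $\eta=h/(r+h)$ satisfies $(1-\eta)^{-n}\le10$.

**Rays from the origin.** Fix a unit vector $\omega\in\mathbb R^n$ and put $v(\zeta)=u(\zeta\omega)$. Let $t=r^\theta$ with $\theta\ge1$. Apply (1.4) with $s=t$, $d=1/\theta$ and $E=[(1-\eta)t,t]$. Since $1-t^2\le\theta(1-r^2)$ and $1/\eta\le2r/h$, Bernoulli's inequality gives
$$\max_{[(1-\eta)t,\,t]}v\ge\log r-3-\log\Big(1+\frac{4r(1-r^2)}h\Big)>m_0.\tag{4.1}$$
In the last step we used $1/r\le1+(1-r^2)/h$.

Let $b\le m_0$, and suppose that the ray $\mathbb R_+\omega$ meets $V$ in an interval with endpoints $t_1\omega$ and $t_2\omega$, where $t_1<t_2$. Let $I=(t',t'')$ be a component of $\{t\in(0,t_2):v(t)<b\}$ that meets $(t_1,t_2)$. By (4.1), $t'>(1-\eta)t''$. Consequently:

- $v(t')=b$, by the continuity of $|F|$;
- $I\omega\subset W$, since $t''\omega\in\overline V$ and $\eta t''<h$;
- the weight $t^{n-1}$ varies on $I$ by a factor of at most $10$.

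By (1.3) with $s=r$ and $d=1$, we have $|I\cap\{v<b-T\}|\le C_0e^{-T}|I|$. Sum over the components and integrate in polar coordinates. This yields
$$\operatorname{Vol}_V\{u<b-T\}\le100\,C_0\,e^{-T}\operatorname{Vol}_W\{u<b\},\qquad b\le m_0,\ T>0.\tag{4.2}$$
Taking $b=m_0$ proves part (1).

**Part (2).** The set $H=G\cap\{u>m-1\}$ satisfies
$$\operatorname{Vol}_W(H)\ge\frac1{10}\Big(\frac1e-0.2\Big)>\frac1{100}.$$
Let $0<T\le2\Lambda$ and $A=W\cap\{u<m-1-T\}$. For $0<\alpha<\operatorname{Vol}_W(A)$, take $x$ and $w$ from Lemma B. Since $G$ is $\ell$-thin, $\|w\|_x\le200\ell$. Also $u(x)\ge-\Lambda$, and $u\le u(x)-T$ on $A$. For $k\ge1$, estimate (1.5) in the direction $kw$ gives
$$|\{t\in[-k,k]:x+tw\in A\}|\le2C_0k\,(200k\ell)^{T/\Lambda}\le Ck^3D^2e^{-T/p}.$$
Hence $e^{-8}\alpha\le CD^2e^{-T/p}\sum_{k\ge1}k^3e^{1-k}$, and so
$$\operatorname{Vol}_W\{u<m-1-T\}\le CD^2e^{-T/p},\qquad0<T\le2\Lambda.\tag{4.3}$$
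The same bound follows for $\operatorname{Vol}_V$.

For $T>2\Lambda$, use (4.2) with $b=m-1-2\Lambda\le m_0$, and then (4.3):
$$\operatorname{Vol}_V\{u<m-1-T\}\le CD^2e^{-(T-2\Lambda)}e^{-2\Lambda/p}\le CD^2e^{-T/p}.$$
Replacing $m-1$ by $m$ changes only the constant. $\square$

## §5. Proof of Lemma E

Put $R=\sqrt{a^2+\rho^2}\le r$, so that $\delta=1-R^2$. We have $h=\rho(1-10^{-1/n})$, whence $0.9\rho/n\le h\le3\rho/n$. The definition of $\ell$ and the inequality $2a\rho\le\delta$ give
$$\ell\delta\le\frac\rho{\sqrt n},\qquad n\delta\ell^2=\max\Big(\rho^2,\frac{a^2\rho^2}\delta\Big)\le\min(\rho,R^2).\tag{5.1}$$

**Part (1).** By (5.1), $(1-r^2)/h\le Cn\delta/\rho\le C\ell^{-2}$. $\square$

**Part (2).** Write $x=(x_1,x')$ and put
$$G=\{x:\rho-h<|x-x_0|<\rho,\ |x_1-a|<4\rho/\sqrt n\}.$$
The mean of $(x_1-a)^2$ over $B$ is $\rho^2/(n+2)$. By Chebyshev's inequality, $\operatorname{Vol}_B(G)\ge0.9-\frac1{16}>0.8$. For $x\in G$, the pair $(x_1,|x'|)$ lies in the rectangle
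$$Q=\{(x_1,y):|x_1-a|\le4\rho/\sqrt n,\ y\ge0,\ |y^2-\rho^2|\le22\rho^2/n\}.$$
If $c_0$ is small, every $x$ with $(x_1,|x'|)\in Q$ satisfies
$$\big||x|^2-R^2\big|\le\frac{8a\rho}{\sqrt n}+\frac{38\rho^2}n\le46\,\ell\delta,\qquad1-|x|^2\ge\frac\delta2.\tag{5.2}$$

Let $x\in G$, $|w|=1$, $\beta=\langle x,w\rangle$ and $J=\{t:x+tw\in G\}$. Since $G$ lies in a spherical shell, $|J|\le2\sqrt{2\rho h}\le5\ell\sqrt\delta$.

By (5.2), $|t|\,|t+2\beta|\le92\,\ell\delta$ on $J$. One of the two factors is at least $|\beta|$, so $|\beta|\,|J|\le368\,\ell\delta$. These two bounds and (5.2) give $\|w\|_x|J|\le C\ell$. $\square$

**Part (3).** If $\ell>c_0$, use part (1) and Lemma D(1). If $n=1$, then $(1-r^2)/h\le C/\ell$ by (5.1), and Lemma D(1) again suffices. So let $n\ge2$ and $\ell\le c_0$. For $\omega\in S^{n-2}$, put
$$Q_\omega=\{(x_1,y\omega):(x_1,y)\in Q\}.$$

*We first show that $Q_\omega\cup Q_{-\omega}$ contains a point where $u\ge\log\ell-5$.* For $t$ in the unit disk, define
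$$\zeta=\frac{R-t}{1-Rt},\qquad z(t)=\frac aR\,t,\qquad\psi(t)=\frac{\rho^2}{R^2}\cdot\frac{R^2-\zeta^2}{1-R^2\zeta^2}.$$
Then $|z|^2+|\psi|<1$ and $z(0)=\psi(0)=0$. The product $F(z,y\omega)F(z,-y\omega)$ is even in $y$, so it is an analytic function of $(z,y^2)$. Therefore
$$v(t)=\tfrac12\big[u(z,\sqrt\psi\,\omega)+u(z,-\sqrt\psi\,\omega)\big]$$
is a non-positive subharmonic function with $v(0)=\log r\ge\log R$.

Let $E=[R-\ell\delta,R]$. By (5.1), $E\subset[0,R]$. Apply (1.4) with $s=R$, so that $d\le1$. Since $1/R\le1+\delta/R\le1+1/\ell$, we get
$$\max_Ev\ge-3-\log\Big(\frac1R+\frac2\ell\Big)\ge\log\ell-5.$$
For $t\in E$ we have $0\le\zeta\le\min(\ell,R)$, so $\psi\ge0$. By (5.1),
$$|z-a|\le\ell\delta\le\frac\rho{\sqrt n},\qquad0\le\rho^2-\psi=\frac{\rho^2}{R^2}\cdot\frac{(1-R^4)\zeta^2}{1-R^2\zeta^2}\le\frac{4\rho^2\delta\ell^2}{R^2}\le\frac{4\rho^2}n.$$
Thus $(z,\sqrt\psi)\in Q$, and the claim follows.

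*Next we pass from one point to a large set.* Call $\omega$ good if $Q_\omega$ contains a point $x$ with $u(x)\ge\log\ell-5$. The good directions form a closed set of normalized measure at least $\frac12$. Fix a good $\omega$ and such a point $x$.

If $x+w\in Q_\omega$, then $|w|\le C\rho/\sqrt n\le C\ell\sqrt\delta$. By (5.2), $2|\langle x,w\rangle|\le92\,\ell\delta+|w|^2\le C\ell\delta$. Put $\Lambda=5+\log\frac1\ell$. For small $c_0$ we obtain $\|w\|_x\le C\ell\le e^{-\Lambda/2}$. By (1.5), the set
$$Z=\{u\le\log\ell-5-T\}$$
occupies a fraction of at most $2C_0e^{-T/2}$ of each segment $[x,x+w]$. Integrating in polar coordinates about $x$, as in [BG], we see that $Z$ occupies a fraction of at most $4C_0e^{-T/2}$ of the area of $Q_\omega$.

Write a uniform random point of $B$ as $(x_1,y\omega)$ with $y\ge0$. The direction $\omega$ is uniform and independent of $(x_1,y)$. The pair $(x_1,y)$ lies in $Q$ with probability at least $0.8$. On its support, its density is
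$$\frac{(n-1)\operatorname{Vol}(B^{n-1})}{\operatorname{Vol}(B^n)}\cdot\frac{y^{n-2}}{\rho^n}\le\frac{Cn^{3/2}}{\rho^2}\le\frac C{\operatorname{Area}(Q)},$$
where $B^k$ is the unit ball of $\mathbb R^k$. Hence, if $T$ is a large absolute constant, the conditional probability of $Q_\omega\setminus Z$ is at least $\frac34$ for every good $\omega$. It follows that
$$\operatorname{Vol}_B\{u>\log\ell-5-T\}\ge\frac38>\frac1e,$$
and so $m\ge\log\ell-5-T$. $\square$

**Part (4).** We have $\ell\sqrt n=(\rho/\delta)\max(\sqrt\delta,a)$. Since $\delta+a^2+\rho^2=1$, either $\max(\sqrt\delta,a)\ge\frac12$ or $\rho\ge\frac12$.

Suppose first that $\rho>\delta/100$. Then $\ell\sqrt n\ge\max(\rho/\sqrt\delta,\frac1{200})$, so $1/\ell\le200\,\tau\sqrt n$. The assertion follows from part (3), because $u\le0$.

Now let $\rho\le\delta/100$, and put $s=16\rho/\delta$. Then $\tau=1$ and $\ell\ge s/(32\sqrt n)$, so part (3) gives $\log s\le m+\log\sqrt n+C$. It therefore suffices to consider points $z=x+iy\in\Omega$ with $u(z)>\log s+5$. Note that $B_c(x_0,\delta/2)\subset B_c(0,1)$.

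Write $y=|y|\omega$ with a real unit vector $\omega$. Apply (1.4) to $v(\zeta)=u(z+\frac\delta4\zeta\omega)$ and the segment
$$E=\Big\{\frac4\delta(t-i|y|):|t|\le\rho\Big\}.$$
This segment lies in $\{|\zeta|\le s\}$ and has length $s/2$, and $d<1$. We obtain a real point $\tilde x\in B(x_0,3\rho)$ with
$$u(\tilde x)>u(z)-5>\log s.$$

Finally, apply part (3) to the function $\xi\mapsto F(\tilde x+\frac\delta4\xi)$ and the ball $\frac4\delta(B-\tilde x)\subset B(0,s)$, with $s$ in place of $r$. This ball has radius $s/4$, so its parameter $\ell$ is at least $s/(4\sqrt n)$. The new exponent is $\tilde d\sigma$, where $\tilde d=u(\tilde x)/\log s\in(0,1)$. Hence
$$m\ge\tilde d\,(\log s-\log\sqrt n-C)\ge u(\tilde x)-\log\sqrt n-C\ge u(z)-\log\sqrt n-C.$$
This completes the proof of Lemma E. $\square$

## §6. Examples

Fix $0<b<r<1$ and put $\varphi(z_1)=(z_1-b)/(1-bz_1)$.

**The exponents in Theorem 1.** Take $F=\varphi(z_1)$ and the ball $B\subset\mathbb R^n$ of radius $r-b$ centered at $(b,0,\dots,0)$. As $n\to\infty$, the distribution of $\sqrt n\,(1-b^2)F/(r-b)$ in $B$ tends to the standard normal law.

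So if (1.1) holds with an exponent $\beta$ and a constant independent of $n$, then $\beta\ge1$. For (1.2), the same argument gives $\beta\ge\frac12$. On the other hand, $\sigma=\log b/\log r\to1$ as $b\to r$.

**The exponents in Theorem 2.** Let $n\ge2$, and let $U\subset B(0,1)$ be $(2,\kappa_0)$-convex for some $\kappa_0>0$. For $q\ge1$ and small $s>0$, put
$$V^s=\{(b+s^qx_1,sx_2,\dots,sx_n):x\in U\}\subset B(0,r).$$
Two points of $V^s$ are at a distance $t\le2s$ from each other. Their midpoint is at a distance of at least
$$\kappa_0s^{q-2}t^2\tag{6.1}$$
from $\partial V^s$. Hence, if $q<p$, the body $V^s$ is $(p,\kappa)$-convex for all small $s$.

Take positive integers $j,k$ with $j<qk$, and let
$$F(z)=\tfrac12\big[\varphi(z_1)^k+z_2^j\big].$$
In the coordinates of $U$, we have $2s^{-j}F\to x_2^j$ uniformly as $s\to0$. Suppose that one of the estimates of Theorem 2 holds for $F$ with an exponent $\beta$ and a constant independent of $n$ and $V$. Then it holds for $x_2^j$ in $U$. By approximation and scaling, it holds for $x_2^j$ in every convex body.

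In the simplex $\{x_i>0,\ \sum x_i<1\}$, the law of $nx_2$ tends to the exponential law. So either estimate forces $\beta\ge j$. Since
$$\sigma=\frac{k\log(1/b)+\log2}{\log(1/r)},$$
the ratio $j/\sigma$ can be made arbitrarily close to $p$.

**Power type is necessary.** Let $\mu>0$ be a function on $(0,2]$ such that $\mu(t)/t^2$ is non-decreasing. Consider the convex bodies $V\subset B(0,r)$ with
$$\operatorname{dist}\Big(\frac{x+y}2,\partial V\Big)\ge\mu(|x-y|)\qquad\text{for all distinct }x,y\in V.$$
If $\mu(t)\ge\kappa t^p$ for some $p$ and $\kappa$, Theorem 2 applies to them.

Otherwise, let $U$ be the unit disk in $\mathbb R^2$. For every $q$ there are arbitrarily small $s$ with $\mu(2s)\le4\kappa_0s^q$. By (6.1), the corresponding ellipses $V^s$ belong to the class. Take $k=1$ and any $j<q$. Then $|F(0)|=b/2$ is fixed, while the sublevel estimate requires an exponent of at least $j$. Since $q$ is arbitrary, no exponent depending only on $\mu$, $r$ and $|F(0)|$ is possible, even in the plane. $\square$
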